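# Global solutions of the multi-component Toda hierarchy for multiple orthogonal polynomials, and an Edrei theorem for arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Fernández, Fidalgo and Mañas showed that mixed-type multiple orthogonal polynomials solve the multi-component 2D Toda hierarchy as long as the deformed weights stay perfect. For an arbitrary compactly supported measure, we determine all positive weights that stay perfect throughout a Weyl chamber of the first flows. They are the weights whose consecutive ratios are Pólya frequency generating functions, and they stay perfect on an infinite-dimensional set of times. The proof rests on a classification of the pairs of measures whose connection matrix is totally nonnegative. This also classifies the compactly supported perfect systems with positive nearest-neighbour recurrence coefficients. Finally, Nikishin weights with separated supports lose perfectness at arbitrarily small times.

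## 1. Introduction and results

Let $\mathcal M$ be the set of finite positive measures on $\mathbb R$ with compact infinite support. Write $\ell(\mu)=\min\operatorname{supp}\mu$ and $r(\mu)=\max\operatorname{supp}\mu$.

A *combination* $(\mu,\mathbf u,\mathbf v)$ consists of $\mu\in\mathcal M$ and measurable weights $u_1,\dots,u_p,v_1,\dots,v_q$, positive $\mu$-a.e., with $u_av_b\in L^1(\mu)$. For multi-indices with $|\mathbf m|=|\mathbf n|$, put
$$
\tau_{\mathbf m,\mathbf n}=\det\Big(\int x^{i+j}u_av_b\,d\mu\Big)_{(a,i),(b,j)},\qquad 0\le i<m_a,\quad 0\le j<n_b,
$$
with rows and columns in lexicographic order. The combination is *perfect* if no $\tau_{\mathbf m,\mathbf n}$ vanishes. This is equivalent to Definition 2 of [1], and to the existence of the Gauss–Borel factorization of the moment matrix for every pair of compositions.

The Toda flows act by
$$
u_a\mapsto e^{U_a}u_a,\quad v_b\mapsto e^{W_b}v_b,\qquad U_a=\sum_{j\ge1}t_{j,a}x^j,\quad W_b=-\sum_{j\ge1}\bar t_{j,b}x^j. \tag{1}
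$$

### 1.1 Previous results

The main theorem of [1, §3.2] says that the Gauss–Borel factors solve the multi-component 2D Toda hierarchy wherever they exist. Existence is asserted there for M-Nikishin weights and small times (end of §3.1 in the arXiv version). Theorem D below shows that the perfectness claimed there fails.

The principal known perfect systems are the exponential, binomial, Angelesco and Nikishin systems. Perfectness of Nikishin systems is due to Fidalgo and López Lagomasino [2]. Toda flows that multiply all weights by a common factor are studied in [3]. For deformations that change the ratios of the weights, Kozhan [4] recently proved that a two-measure Nikishin system stays perfect under one partial Christoffel transform at a point separating the generating supports.

Positivity of the nearest-neighbour recurrence coefficients is known for several classical families [5] and for Angelesco systems [6]. It is the condition used in [6] to construct self-adjoint Jacobi matrices on trees.

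Links between completeness of flows and total positivity are known in finite-dimensional settings [7, 8]. Totally nonnegative triangular Toeplitz matrices were classified by Aissen, Schoenberg, Whitney and Edrei [9, 10], and Arms and Edrei [11] studied the normality of their Padé tables. Okounkov and Olshanski [12] obtained a related classification for Jacobi weights. Xie [13] determined the functions that give totally nonnegative matrices on all finite Jacobi matrices simultaneously.

### 1.2 Global solutions

An *Edrei function* is a meromorphic function
$$
f(x)=\kappa e^{\gamma x}\prod_i\frac{x-y_i}{x_0-y_i}\prod_j\frac{z_j-x_0}{z_j-x},
$$
where $\kappa>0$, $\gamma\ge0$, $y_i<x_0<z_j$, and $\sum(x_0-y_i)^{-1}+\sum(z_j-x_0)^{-1}<\infty$. The lists may be empty, finite or infinite, with repetitions. Let $I_f=(\sup y_i,\inf z_j)$. Any point of $I_f$ can serve as $x_0$.

Let $\mathcal E(\mu)$ be the set of Edrei functions with $\mu(\mathbb R\setminus I_f)=0$. It is closed under products.

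Call a deformation (1) *positive* if the $U_a,W_b$ are real and continuous on $\operatorname{supp}\mu$, and all $e^{U_{a+1}-U_a}$ and $e^{W_{b+1}-W_b}$ are non-rational members of $\mathcal E(\mu)$. If $\operatorname{supp}\mu\subset[-1,1]$, this allows arbitrary $U_1,W_1$ and
$$
j\,(t_{j,a+1}-t_{j,a})=\gamma_a\delta_{j1}+\sum_i\beta_{a,i}^j-\sum_i(-\alpha_{a,i})^j,
$$
with $\gamma_a>0$ and summable $\alpha_{a,i},\beta_{a,i}\in[0,1)$, and likewise for $-\bar t$.

**Theorem A.** *For a combination $(\mu,\mathbf u,\mathbf v)$ the following are equivalent.*

1. *The combination with weights $e^{s_ax}u_a$, $e^{t_bx}v_b$ is perfect whenever $s_1<\dots<s_p$ and $t_1<\dots<t_q$.*
2. *Each ratio $u_{a+1}/u_a$ and $v_{b+1}/v_b$ agrees $\mu$-a.e. with a member of $\mathcal E(\mu)$.*
3. *After any positive deformation, all $\tau_{\mathbf m,\mathbf n}$ are positive.*

*If these hold, the undeformed combination is perfect exactly when none of the ratios in 2 is rational.*

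No regularity of the weights is assumed. Analyticity of the ratios is a conclusion.

**Corollary.** *Under condition 2, the Gauss–Borel factorization exists for all compositions at every positive deformation, and the Lax and Zakharov–Shabat equations of [1] hold there.*

For example, on $[0,1]$ one may use the weights $1,\ \cosh\sqrt x,\ \cosh\sqrt x/\cos\sqrt x$. Discrete flows are covered too. Condition 2 and non-rationality survive any number of steps that multiply a tail $u_a,\dots,u_p$ by $x-y$ or $(z-x)^{-1}$, with $y<\ell(\mu)$ and $z>r(\mu)$. On the other hand, if some $U_{a+1}-U_a$ is a polynomial of degree at least two, the deformation destroys condition 2, and hence condition 1.

### 1.3 The classification behind Theorem A

Let $P_k^\mu$ be the orthonormal polynomials of $\mu$, with positive leading coefficients. Define the connection matrix by
$$P_k^\mu=\sum_{j\le k}C(\mu,\nu)_{kj}P_j^\nu .$$
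Indices start at $0$. A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. A *flag minor* is a minor whose columns are $0,\dots,n-1$.

Write $\mu\preceq\nu$ if $C(\mu,\nu)$ is TN. Write $\mu\prec\nu$ if moreover all its flag minors are positive.

A polynomial $Y=\prod_{i=1}^k(x-y_i)$, $k\ge0$, is *left-admissible* for $\mu$ if $y_i\le\ell\big(\prod_{j<i}(x-y_j)\mu\big)$ for each $i$. Similarly, $Z=\prod_{i=1}^k(z_i-x)$ is *right-admissible* for $\nu$ if $z_i\ge r\big(\prod_{j<i}(z_j-x)\nu\big)$. Such factors can delete extreme atoms one after another.

**Theorem B.** *Let $\mu,\nu\in\mathcal M$. Then $\mu\preceq\nu$ if and only if one of the following holds.*

- **(Ang)** $r(\mu)\le\ell(\nu)$.
- **(Edr)** *$Z\nu=fY\mu$, with $Y$ left-admissible for $\mu$, $Z$ right-admissible for $\nu$, and $f\in\mathcal E(Y\mu)$.*

*In case (Ang), $\mu\prec\nu$. In case (Edr), $\mu\prec\nu$ exactly when $f$ is not rational.*

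*If $\nu=\varphi\mu$ with $\varphi>0$ a.e., then $\mu\preceq\nu$ if and only if $\varphi$ agrees a.e. with a member of $\mathcal E(\mu)$.*

In particular, let $J$ be any bounded semi-infinite Jacobi matrix, with spectral measure $\mu$, and let $\varphi$ be bounded and positive a.e. Then $\varphi(J)=CC^{\top}$ with $C=C(\mu,\varphi\mu)$, so the flag minors of $\varphi(J)$ are positive multiples of those of $C$. By (F1) below, *$\varphi(J)$ is TN if and only if $\varphi\in\mathcal E(\mu)$.*

For $\mu_1,\dots,\mu_p\in\mathcal M$, let
$$D_{\mathbf n}=\det\Big(\int x^{i+j}d\mu_a\Big)_{i,(a,j)},\qquad 0\le i<|\mathbf n|,\quad 0\le j<n_a.$$
The system is perfect if no $D_{\mathbf n}$ vanishes. Its monic type II polynomials then satisfy [5]
$$
x\Pi_{\mathbf n}=\Pi_{\mathbf n+e_k}+b_{\mathbf n,k}\Pi_{\mathbf n}+\sum_ja_{\mathbf n,j}\Pi_{\mathbf n-e_j}.
$$

**Theorem C.** *Label $\mu_1,\dots,\mu_p\in\mathcal M$ so that their means $\int x\,d\mu_a/\mu_a(\mathbb R)$ are nondecreasing. The system is perfect with $a_{\mathbf n,j}>0$ whenever $n_j\ge1$ if and only if each pair $(\mu_a,\mu_{a+1})$ satisfies (Ang), or satisfies (Edr) with $f$ non-rational.*

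**Theorem D.** *Let $\mu\in\mathcal M$ and $b>r(\mu)$. Let $g$ be holomorphic on $\mathbb C\setminus[b,\infty)$, real on $(-\infty,b)$ and positive on $\operatorname{supp}\mu$, with $\operatorname{Im}g\neq0$ in the upper half-plane. Let $U$ be a nonconstant real entire function. Then there is no $\varepsilon>0$ such that the pair $(\mu,e^{\lambda U}g\mu)$ is perfect for all $0\le\lambda<\varepsilon$.*

This applies to Markov functions $g$. So a Nikishin pair with separated supports loses perfectness at arbitrarily small times in every polynomial direction that changes the ratio of its weights.

To my knowledge Theorems A–D are new. The converse statements are proved only for compact supports, and Theorem D does not cover touching supports.

## 2. Preliminaries

Write $M[K|I]$ for the minor with rows $K$ and columns $I$, and $M[K]$ for the flag minor with rows $K$. Let $V(x)=\prod_{i<j}(x_j-x_i)$. For $f=\sum f_k(x-x_0)^k$, let $T_f=(f_{i-j})_{i,j\ge0}$ be its Toeplitz matrix at $x_0$, with $f_k=0$ for $k<0$.

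We use four classical results.

- **(F1)** (Cryer; see [14, §2].) A lower triangular matrix with positive diagonal is TN if its flag minors are nonnegative.
- **(F2)** (Fekete; see [14, §2], [15, Ch. 2].) If all flag minors with consecutive rows are positive, then all flag minors are positive.
- **(F3)** ([9, 10].) If $f_0>0$, then $T_f$ is TN if and only if $f$ is the Taylor series of an Edrei function with $x_0\in I_f$.
- **(F4)** (See [16, Ch. XI].) If the Wronskians $W(\phi_1,\dots,\phi_k)$, $k\le N$, of smooth functions are positive on an interval, then $\det(\phi_i(x_j))>0$ for $x_1<\dots<x_N$ in that interval.

Let $\mathcal T$ be the set of lower triangular TN matrices with positive diagonal. Let $\mathcal T^+$ consist of those whose flag minors are all positive.

**Lemma 1.** (a) *$\mathcal T$ is closed under products. A product lies in $\mathcal T^+$ if one factor does.*

(b) *Let $C_1,\dots,C_{p-1}\in\mathcal T^+$. Let $E_a$ have infinitely many rows and $n_a\ge0$ columns, with positive diagonal and zeros below it. Put $X_p=E_p$ and $X_a=[\,E_a\mid C_aX_{a+1}\,]$. Then the top maximal minor of $X_1$ is positive.*

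*Proof.* (a) Use the Cauchy–Binet formula. In $(CC')[K]=\sum_LC[K|L]C'[L]$, the term $L=K$ is positive if $C'\in\mathcal T^+$. The term $L=\{0,\dots,|K|-1\}$ is positive if $C\in\mathcal T^+$.

(b) We show by downward induction that the maximal minors of $X_a$ are nonnegative and that the top one is positive. This is clear for $a=p$. If it holds for $a+1$, then all maximal minors of $C_aX_{a+1}$ are positive by Cauchy–Binet. A maximal minor of $X_a$ vanishes unless it contains rows $0,\dots,n_a-1$. In that case it is a positive multiple of a maximal minor of $C_aX_{a+1}$. ∎

For $K=\{k_1<\dots<k_n\}$, put
$$
\Delta_K(\mu,\nu)=\det\Big(\int P^\mu_{k_i}x^{j-1}d\nu\Big)_{i,j=1}^n .
$$
For $\nu\in\mathcal M$ this is a positive multiple of $C(\mu,\nu)[K]$. Replacing $x^i$ by $P_i^\mu$ in the rows of the two-measure determinant $D_{m,n}(\mu,\nu)$ shows that it is a positive multiple of $\Delta_{\{m,\dots,m+n-1\}}(\mu,\nu)$. This last fact holds for signed $\nu$ too. By (F1) and (F2),
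$$
\mu\preceq\nu\iff\text{all }\Delta_K\ge0,\qquad \mu\prec\nu\iff\text{all }D_{m,n}>0. \tag{2}
$$
Multilinearity and symmetrization give the standard formula
$$
D_{m,n}(\mu,\nu)=\frac1{m!\,n!}\iint V(\xi)^2V(x)^2\prod_{i\le m,\ j\le n}(x_j-\xi_i)\,d\mu^{m}(\xi)\,d\nu^{n}(x). \tag{3}
$$
Hence (Ang) implies $\mu\prec\nu$.

Since $C(\mu,\rho)=C(\mu,\nu)C(\nu,\rho)$, the relation $\preceq$ is transitive, and a chain with one strict link is strict. Both relations are unchanged by rescaling the masses and by increasing affine changes of variable.

Let $\check\mu$ be the image of $\mu$ under $x\mapsto-x$. Then $C(\check\nu,\check\mu)_{kj}=(-1)^{k+j}\big(C(\mu,\nu)^{-1}\big)_{kj}$. Jacobi's formula for the minors of an inverse, applied to finite truncations, gives
$$
\mu\preceq\nu\iff\check\nu\preceq\check\mu. \tag{4}
$$
Correspondingly, if $f$ is an Edrei function, so is $1/f(-x)$, with interval $-I_f$.

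## 3. Edrei ratios give positivity

**Lemma 2.** *If $f$ is a non-rational Edrei function and $x_0\in I_f$, then $T_f\in\mathcal T^+$.*

*Proof.* Take $x_0=0$ and fix $K$. By the Jacobi–Trudi identity there is a partition $\lambda$, depending only on $K$, with the following property. For every series $h$ with $h_0=1$, the minor $T_h[K]$ is the Schur function $s_\lambda$ in which the complete symmetric functions take the values $h_k$. Consequently $T_h[K]>0$ when $h$ is one of
$$
e^{\gamma x},\qquad\prod_{i\le|\lambda|}(1+\alpha_ix),\qquad\prod_{i\le|\lambda|}(1-\beta_ix)^{-1},
$$
with positive parameters. The three values are $\gamma^{|\lambda|}\dim\lambda/|\lambda|!$, $s_{\lambda'}(\alpha)$ and $s_\lambda(\beta)$.

Since $f$ is not rational, $f/h$ is an Edrei function for one such $h$. By (F3) and Cauchy–Binet, $T_f[K]\ge T_{f/h}[K|K]\,T_h[K]>0$. ∎

**Proposition 3.** *Let $f_1,\dots,f_{p-1}$ be non-rational Edrei functions, and put $w_a=f_1\cdots f_{a-1}$. For any $\mathbf n$, list the functions $x^jw_a$, $j<n_a$, as $\phi_1,\dots,\phi_N$ in lexicographic order of $(a,j)$. Then $\det(\phi_i(x_k))>0$ for all $x_1<\dots<x_N$ in $I=\bigcap I_{f_a}$.*

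*Proof.* Fix $x_0\in I$. Let the columns of $X_a$ be the Taylor coefficients at $x_0$ of the functions $(x-x_0)^jw_c/w_a$, for $c\ge a$ and $j<n_c$. Then $X_a=[\,E_a\mid T_{f_a}X_{a+1}\,]$, where $E_a$ consists of the first $n_a$ columns of the identity.

By Lemmas 1 and 2 the top minor of $X_1$ is positive. It is a positive multiple of $W(\phi_1,\dots,\phi_N)(x_0)$. Every initial segment of the list is a list of the same kind, so (F4) applies. ∎

Andréief's identity writes $\tau_{\mathbf m,\mathbf n}$ as the integral over $x_1<\dots<x_N$ of a product of two such determinants, against $\prod_k u_1(x_k)v_1(x_k)\,d\mu(x_k)$. This gives the following.

**Corollary 4.** *If all ratios $u_{a+1}/u_a$ and $v_{b+1}/v_b$ are non-rational members of $\mathcal E(\mu)$, then all $\tau_{\mathbf m,\mathbf n}>0$.*

**Proof of sufficiency and strictness in Theorem B.** Case (Ang) follows from (3).

Let $y\le\ell(\mu)$ and $\nu=(x-y)\mu$. Then $C(\mu,\nu)_{kj}=\int P_k^\mu\,(x-y)P_j^\nu\,d\mu$ vanishes for $j<k-1$ and is positive for $j=k-1$. A nonnegative bidiagonal matrix is TN, so $\mu\preceq(x-y)\mu$. By (4), $(z-x)\nu\preceq\nu$ whenever $\nu\in\mathcal M$ and $z\ge r(\nu)$. Thus $\mu\preceq Y\mu$ and $Z\nu\preceq\nu$ for admissible $Y,Z$.

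Now let $\rho\in\mathcal M$ and let $f\in\mathcal E(\rho)$ be integrable. If $f$ is non-rational, then $\rho\prec f\rho$ by Corollary 4 and (2). If $f=\kappa Y_0/Z_0$ is rational, with $Y_0=\prod(x-y_i)$ and $Z_0=\prod(z_j-x)$, then
$$\rho\preceq\kappa Y_0\rho=Z_0f\rho\preceq f\rho.$$

So in case (Edr),
$$\mu\preceq Y\mu\preceq fY\mu=Z\nu\preceq\nu,$$
and the chain is strict if $f$ is non-rational. If $f$ is rational, the identity $Z_0Z\nu=\kappa Y_0Y\mu$ gives a linear relation among the columns of $D_{m,n}(\mu,\nu)$ for large $m,n$. Then $\mu\not\prec\nu$. ∎

## 4. Positivity forces the Edrei form

We first transfer information from orthogonal expansions to Taylor coefficients. Then we remove poles one at a time until the density becomes analytic. Removing poles is modelled on the Toeplitz argument of [9].

Write $P_k=P_k^\mu$, and let $J$ be the Jacobi matrix, so that $xP_k=\sum_lJ_{kl}P_l$. If $\ell(\mu)\ge0$, all entries of $J$ are nonnegative.

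**Lemma 5 (transfer).** *Let $r=r(\mu)$, and define $B$ by $P_k=\sum_iB_{ki}(x-r)^i$. Then $B\in\mathcal T$.*

*Let $f$ be holomorphic in an open disc centred at $\ell(\mu)$ and containing $r$, and real on the real axis. Then its Toeplitz matrix at $r$ satisfies*
$$
T_f[I]=\lim_{N\to\infty}\sum_{K\subset\{0,\dots,N\},\ |K|=|I|}B[K|I]\,\Delta_K(\mu,f\mu). \tag{5}
$$

*Proof.* Consider the Karlin–McGregor polynomial $S_K(x)=\det(P_{k_i}(x_j))/V(x)$ (see [17]). Coalescing the variables gives $B[K]=S_K(r,\dots,r)$. If $\nu$ is Lebesgue measure on $[r,r+\varepsilon]$, then $\mu\prec\nu$, so
$$
0<\Delta_K(\mu,\nu)=\frac1{n!}\int S_KV^2\,d\nu^n,\qquad n=|K|.
$$
Since $\varepsilon>0$ is arbitrary, $B[K]\ge0$. By (F1), $B\in\mathcal T$.

Translate so that $\ell(\mu)=0$. Let $F=\sum F_sx^s$ be holomorphic in the disc, and choose $\delta>0$ with $r+\delta$ in the disc. We have $x^s=\sum_kg_{sk}P_k$ with $g_{sk}\ge0$, because $J$ is nonnegative. The zeros of $P_k$ lie to the left of $r$, so $|P_k(x)|\le P_k(r+\delta)$ for $|x-r|\le\delta$.

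For such $x$, the double series $\sum_{s,k}F_sg_{sk}P_k(x)$ is therefore dominated termwise by a series with sum $\sum_s|F_s|(r+\delta)^s<\infty$. Hence
$$F=\sum_k\Big(\int FP_k\,d\mu\Big)P_k\quad\text{uniformly on }|x-r|\le\delta.$$
Taking $F=(x-r)^jf$ gives $f_{i-j}=\sum_kB_{ki}\int P_k\,(x-r)^jf\,d\mu$. Apply Cauchy–Binet to the partial sums. ∎

**Lemma 6 (pole removal).** *Let $\mu\preceq\nu$, both supported in $[0,1]$. Then at least one of the following holds.*

(a) *$\nu=f\mu$, where $f$ is holomorphic in $|x|<2$ and real on the real axis, and $f(r(\mu))>0$.*

(b) *There is $z\in[r(\nu),5]$ with $\mu\preceq(z-x)\nu$.*

*Proof.* Normalize $\mu(\mathbb R)=1$. Put $c_k=\int P_k\,d\nu\ge0$. Then $\int x^jP_k\,d\nu=(J^jc)_k$. With $d=Jc$,
$$
\Delta_{\{k,l\}}=c_kd_l-c_ld_k\ge0\qquad(k<l). \tag{6}
$$

Suppose first that some $c_k$ vanishes, and take the first such $k$. Then $k\ge1$ and $d_k\ge J_{k,k-1}c_{k-1}>0$. By (6), $c_l=0$ for all $l>k$. So $f=\sum c_lP_l$ is a polynomial. The compactly supported measures $\nu$ and $f\mu$ have the same moments, so they are equal. Also $f(r(\mu))\ge c_0>0$, and (a) holds.

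Now let all $c_k>0$. By (6), $\zeta_k=d_k/c_k$ is nondecreasing. Let $z\in(0,\infty]$ be its limit.

*Case $z\le5$.* From $Jc\le zc$ we get $\int x^jd\nu=(J^jc)_0\le z^jc_0$ for all $j$. Hence $r(\nu)\le z$.

Put $L_{k,j}=(J^jc)_k/c_k$. Then
$$
L_{k,j+1}=\zeta_k\sum_{|l-k|\le1}\frac{J_{kl}c_l}{d_k}\,L_{l,j},
$$
and the sum is a convex combination. By induction on $j$, $L_{k,j}\to z^j$ as $k\to\infty$.

Fix $K$ with $|K|=n$. The nonnegative numbers $\Delta_{K\cup\{k\}}(\mu,\nu)/c_k$ converge to the determinant with rows $\big(\int P_{k_i}x^jd\nu\big)_{j=0}^n$ and last row $(1,z,\dots,z^n)$. For $j=0,\dots,n-1$ in turn, replace column $j$ by $z$ times column $j$ minus column $j+1$. This multiplies the determinant by $z^n$ and turns the last row into $(0,\dots,0,z^n)$. So the limit equals $\Delta_K(\mu,(z-x)\nu)$. By (2), (b) holds.

*Case $z>5$.* Choose $k_0$ with $(Jc)_k\ge5c_k$ for $k\ge k_0$. Put
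$$
\pi_k=P_k(5)>0,\qquad Q_k=\int\frac{P_k\,d\mu}{5-x}=\sum_{s\ge0}5^{-s-1}(J^s)_{0k}>0 .
$$
Then $J\pi=5\pi$, and $(JQ)_k=5Q_k$ for $k\ge1$. By orthogonality,
$$
\pi_kQ_k=\int\frac{P_k^2\,d\mu}{5-x}\in\Big[\frac15,\frac14\Big].
$$
By Tonelli's theorem, $\sum_kQ_kc_k=\int(5-x)^{-1}d\nu<\infty$. Therefore $c_k/\pi_k\le5Q_kc_k\to0$.

Put $A=c_{k_0}/Q_{k_0}$ and $h_k=(c_k-AQ_k)/\pi_k$. Then $h_{k_0}=0$, and for $k>k_0$,
$$
J_{k,k+1}\pi_{k+1}(h_{k+1}-h_k)\ge J_{k,k-1}\pi_{k-1}(h_k-h_{k-1}).
$$
If $h_k>0$ for some $k>k_0$, this inequality shows that $h$ increases from the first such index on. That contradicts $h_k\le c_k/\pi_k\to0$. Hence $c_k\le AQ_k\le A/\pi_k$ for $k\ge k_0$.

The zeros of $P_k$ lie in $[0,1]$, so $|P_k(x)|\le(3/4)^k\pi_k$ for $|x|\le2$. Thus $f=\sum c_kP_k$ converges uniformly for $|x|\le 2$. As before, $\nu=f\mu$ and $f(r(\mu))\ge c_0>0$. ∎

**Proposition 7.** *Let $\mu\preceq\nu$ and $r(\mu)>\ell(\nu)$. Then there are a polynomial $Z$, right-admissible for $\nu$, and an Edrei function $f$ with $r(\mu)\in I_f$, such that $\mu\preceq Z\nu=f\mu$.*

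*Proof.* We may assume that both supports lie in $[0,1]$. Apply Lemma 6 repeatedly, stopping if (a) occurs. This produces measures $\nu_s=\prod_{i\le s}(z_i-x)\,\nu$ with $r(\nu_{i-1})\le z_i\le5$ and $\mu\preceq\nu_s$.

Suppose the process never stops. We claim that $\nu_s/\nu_s(\mathbb R)$ converges weakly to the point mass at $\ell=\ell(\nu)$. Fix $\varepsilon\in(0,1)$. If some $z_i\le\ell+\varepsilon$, then $\nu_s$ is supported in $[\ell,\ell+\varepsilon]$ for $s\ge i$. Otherwise, since each factor $z_i-x$ with $i\le s$ is nonnegative on $\operatorname{supp}\nu_s$,
$$
\frac{\nu_s([\ell+\varepsilon,\infty))}{\nu_s(\mathbb R)}\le\frac{\nu(\mathbb R)}{\nu([\ell,\ell+\varepsilon/2])}\prod_{i\le s}\frac{z_i-\ell-\varepsilon}{z_i-\ell-\varepsilon/2}.
$$
Each factor in the product is at most $1-\varepsilon/10$. This proves the claim.

Since $\int P_k\,d\nu_s\ge0$, we obtain $P_k(\ell)\ge0$ for all $k$. But the largest zero of $P_k$ increases to $r(\mu)>\ell$. Take the first $k$ for which it exceeds $\ell$. By interlacing, the other zeros of $P_k$ are smaller than $\ell$. So $P_k(\ell)<0$, a contradiction.

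Hence $\nu_s=f\mu$ for some $s$, with $f$ as in Lemma 6(a). By (5), the flag minors of $T_f$ at $r(\mu)$ are nonnegative. By (F1), (F3) and the identity theorem, $f$ is an Edrei function with $r(\mu)\in I_f$. ∎

**Proof of necessity in Theorem B.** Let $\mu\preceq\nu$, and suppose (Ang) fails. Proposition 7 gives $\mu\preceq\nu'$, where $\nu'=Z\nu=f_0\mu$ and $f_0$ is meromorphic with no poles in $(-\infty,r(\mu)]$.

The support of $\nu'$ is an infinite subset of $\operatorname{supp}\mu$, so $r(\mu)>\ell(\nu')$. By (4) we may apply Proposition 7 to $\check\nu'\preceq\check\mu$. Reflecting back, we get a left-admissible $Y$ and an Edrei function $f$ with
$$
\mu':=Y\mu=(1/f)\,\nu',\qquad \ell(\nu')\in I_f .
$$
The meromorphic functions $Y$ and $f_0/f$ agree on an infinite bounded set, so $f_0=Yf$ identically.

Since $1/f$ is positive near $\ell(\nu')$, we have $\ell(\mu')=\ell(\nu')$. By admissibility, all zeros of $Y$ are at most $\ell(\mu')$. Therefore $f=f_0/Y$ has no poles in $(\ell(\nu'),r(\mu)]$. It follows that $\operatorname{supp}\nu'\subset I_f$. So $\nu'=f\mu'$ with $f\in\mathcal E(\mu')$, which is (Edr).

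Finally, let $\nu=\varphi\mu$ with $\varphi>0$ a.e., and $\mu\preceq\nu$. Then (Ang) fails, so (Edr) holds. The measures $Y\mu$ and $Z\nu$ are equivalent. The zeros of $Y$ lie weakly to the left of their common support, and the zeros of $Z$ lie weakly to its right. So $Y$ and $Z$ have no common zero.

If $Y(y)=0$, then $Z(y)\nu(\{y\})=0$, so $y$ is not an atom of $\nu$ or of $\mu$. Likewise no zero of $Z$ is an atom. Thus none of the linear factors changes the support or the null sets. Admissibility now gives $Y/Z\in\mathcal E(\mu)$, and so $\varphi=fY/Z\in\mathcal E(\mu)$. The converse was proved in Section 3. ∎

## 5. Proofs of Theorems A and C

**Lemma 8.** *Let $\mu,\nu\in\mathcal M$ have the same support $S$. For fixed $m,n$, we have $D_{m,n}(\mu,e^{\lambda x}\nu)>0$ for all large $\lambda$.*

*Proof.* Let $\omega$ be the restriction of $V(x)^2d\nu^n$ to $x_1>\dots>x_n$. By (3),
$$
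D_{m,n}(\mu,e^{\lambda x}\nu)=\int H(x)\,e^{\lambda\sum x_j}\,d\omega,\qquad H(x)=\frac1{m!}\int V(\xi)^2\prod_{i,j}(x_j-\xi_i)\,d\mu^m(\xi).
$$
The support of $\omega$ is the closure of the set of strictly decreasing $n$-tuples in $S$.

Define $y_j=\sup\big(S\setminus\{y_1,\dots,y_{j-1}\}\big)$. Every point of $S$ exceeding $y_j$ is one of $y_1,\dots,y_{j-1}$. This has two consequences. First, $\prod_{j\le n}(y_j-\xi)\ge0$ on $S$, with only finitely many zeros, so $H(y)>0$. Second, every $x\in\operatorname{supp}\omega$ satisfies $x_j\le y_j$ for all $j$.

Moreover $y\in\operatorname{supp}\omega$. Indeed, the $y_j$ decrease strictly until one of them is not isolated in $S$. From there on they are constant, and that point is a limit of points of $S$ from the left.

So $y$ is the unique maximizer of $\sum x_j$ on the compact set $\operatorname{supp}\omega$. The measures $e^{\lambda\sum x_j}\omega$, normalized to mass one, converge weakly to the point mass at $y$. Since $H$ is continuous and $H(y)>0$, the lemma follows. ∎

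**Proof of Theorem A.** Assume 2. After a positive deformation, every ratio is a product of two members of $\mathcal E(\mu)$, one of them non-rational. The product is non-rational, because zeros and poles cannot cancel and the exponents $\gamma\ge0$ add. So Corollary 4 gives 3. Clearly 3 implies 1.

Assume 1. Fix $a<p$, and put $\rho=u_av_1\mu$ and $\varphi=u_{a+1}/u_a$. Choose times in the chamber with $s_a=t_1=0$ and $s_{a+1}=\lambda>0$. Then
$$
\tau_{me_a+ne_{a+1},\,(m+n)e_1}=D_{m,n}(\rho,e^{\lambda x}\varphi\rho). \tag{7}
$$
This is continuous in $\lambda$, nonzero for $\lambda>0$, and positive for large $\lambda$ by Lemma 8. So it is positive for all $\lambda>0$.

By (2), $\rho\prec e^{\lambda x}\varphi\rho$ for all $\lambda>0$. Letting $\lambda\downarrow0$ in each $\Delta_K$ gives $\rho\preceq\varphi\rho$. By Theorem B, $\varphi\in\mathcal E(\rho)=\mathcal E(\mu)$. The same argument applies to the $v_b$, so 2 holds.

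For the last assertion, Corollary 4 gives perfectness if no ratio is rational. If a ratio is rational, then (7) at $\lambda=0$, or its analogue for the $v_b$, vanishes for some $m,n$ by Theorem B and (2). ∎

**Proof of the Corollary.** For any compositions, the leading principal minors of the moment matrix $g$ of [1] have the form $\pm\tau_{\mathbf m,\mathbf n}$. So $g=S^{-1}\bar S$ exists at every positive deformation.

Each entry of $S^{\pm1}$ and $\bar S^{\pm1}$ is a rational function of finitely many moments, with a product of such minors as denominator. It is therefore real-analytic, in any finite set of times, near the given deformation. The derivation of the Lax and Zakharov–Shabat equations in [1, §3.2] differentiates $g=S^{-1}\bar S$. Each entry of these equations involves only finitely many entries of the factors, so the derivation applies entry by entry. ∎

**Proof of Theorem C.** For a perfect system, [5] gives
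$$a_{\mathbf n,j}=\frac{\int x^{n_j}\Pi_{\mathbf n}\,d\mu_j}{\int x^{n_j-1}\Pi_{\mathbf n-e_j}\,d\mu_j}.$$
Replacing $x^{|\mathbf n|}$ by $\Pi_{\mathbf n}$ in the last row of $D_{\mathbf n+e_j}$ shows that the numerator equals $(-1)^{n_{j+1}+\dots+n_p}D_{\mathbf n+e_j}/D_{\mathbf n}$. Hence
$$
a_{\mathbf n,j}=D_{\mathbf n+e_j}D_{\mathbf n-e_j}/D_{\mathbf n}^2. \tag{8}
$$

Suppose these numbers are positive. Then the sign of $D_{m,n}(\mu_a,\mu_{a+1})$ depends only on the parities of $m$ and $n$. The values $D_{0,0}$, $D_{1,0}$ and $D_{0,1}$ are positive. The value $D_{1,1}$ is nonzero and has the sign of the difference of the means, so it is positive too. By (2), $\mu_a\prec\mu_{a+1}$, and Theorem B gives the stated form.

Conversely, let $\mu_1\prec\dots\prec\mu_p$ and fix $\mathbf n$. Let $X_a$ have entries $\int P_k^{\mu_a}x^jd\mu_c$, with rows $k\ge0$ and columns $(c,j)$, where $c\ge a$ and $j<n_c$. Then
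$$X_a=[\,E_a\mid C(\mu_a,\mu_{a+1})X_{a+1}\,],$$
with $E_a$ as in Lemma 1(b). The top minor of $X_1$ is a positive multiple of $D_{\mathbf n}$. So all $D_{\mathbf n}>0$, and (8) finishes the proof. ∎

## 6. Instability of Nikishin weights

**Proof of Theorem D.** Translate so that $r(\mu)=0$. Replacing $g$ by $-g$ changes the determinants only by signs, so we allow signed densities and assume $\operatorname{Im}g>0$ in the upper half-plane.

Suppose that no $D_{m,n}(\mu,e^{\lambda U}g\mu)$ vanishes for $0\le\lambda<\varepsilon$. Put $\epsilon_n=(-1)^{n(n-1)/2}$.

*Step 1: the signs at $\lambda=0$.* The Nevanlinna representation gives a finite positive measure $\omega$ with
$$
g(x)=g(0)+\int_{[0,1/b]}\frac{x\,d\omega(s)}{1-sx}.
$$
Let $m\ge n$ and $j<n$. Modulo polynomials of degree less than $m$, the function $x^jg$ equals $\int s^{m-1-j}x^m(1-sx)^{-1}d\omega(s)$. The Cauchy–Vandermonde determinant is
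$$
\det\Big[1,\dots,x_i^{m-1},\frac{x_i^m}{1-s_1x_i},\dots,\frac{x_i^m}{1-s_nx_i}\Big]_{i=1}^{m+n}=\frac{V(x)V(s)}{\prod_{i,l}(1-s_lx_i)} .
$$
Also $\det(s_l^{m-1-j})=\epsilon_nV(s)\prod_ls_l^{m-n}$. Two applications of Andréief's identity give
$$
\epsilon_nD_{m,n}(\mu,g\mu)=\frac1{n!\,(m+n)!}\iint\frac{V(x)^2V(s)^2\prod_ls_l^{m-n}}{\prod_{i,l}(1-s_lx_i)}\,d\omega^n\,d\mu^{m+n}\ge0 .
$$

*Step 2: the signs persist.* Fix $\lambda\in(0,\varepsilon)$ and put $f=e^{\lambda U}g$. By continuity and our supposition, $\epsilon_nD_{m,n}(\mu,f\mu)>0$ for all $m\ge n$. Apply (F2) to the matrix $\big((-1)^j\int P_kx^jf\,d\mu\big)_{k\ge n,\ j<n}$. This gives
$$\epsilon_n\Delta_K(\mu,f\mu)>0\qquad\text{whenever }|K|=n\text{ and }\min K\ge n.$$

*Step 3: transfer to Taylor coefficients.* Use (5) with $I=\{n,\dots,2n-1\}$. Since $B$ is lower triangular, only sets with $\min K\ge n$ contribute, and $B[I|I]>0$. Reversing the order of the columns gives
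$$
\det(f_{1+i+j})_{i,j=0}^{n-1}=\epsilon_nT_f[I]>0\qquad\text{for all }n.
$$
By Hamburger's theorem, $f_{k+1}=\int s^kd\omega'(s)$ for a positive measure $\omega'$. Its support is compact, because the $f_k$ grow at most exponentially. Thus
$$f(x)=f(0)+\int \frac{x\,d\omega'(s)}{1-sx}$$
near $0$, and hence throughout the upper half-plane. So $\operatorname{Im}f>0$ there.

Both $f$ and $g$ now have argument in $(0,\pi)$ in the upper half-plane. Since $f/g=e^{\lambda U}$, the function $\operatorname{Im}U$ is bounded there, and by symmetry on all of $\mathbb C$. By Liouville's theorem $U$ is constant, a contradiction. ∎

**Application to the weights of [1].** Up to sign, the first two weights of an M-Nikishin system are
$$w_1(x)=\int\frac{d\sigma(s)}{1-sx},\qquad w_2(x)=\int\frac{h(s)\,d\sigma(s)}{1-sx},$$
where $\sigma\in\mathcal M$ is supported in $[0,1]$ and $h$ is positive and strictly increasing. For $\operatorname{Im}x>0$,
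$$
\operatorname{Im}\big(w_2\overline{w_1}\big)=\frac{\operatorname{Im}x}2\iint\frac{(h(s)-h(s'))(s-s')}{|1-sx|^2|1-s'x|^2}\,d\sigma(s)\,d\sigma(s')>0 .
$$
So $g=w_2/w_1$ satisfies the hypotheses of Theorem D with $b=1/r(\sigma)$, whenever $r(\mu)<1/r(\sigma)$.

As in (7), the determinants of this pair, with base measure $w_1v_1\mu$, are among the $\tau_{\mathbf m,\mathbf n}$. Hence each single flow $t_{j,2}$ meets non-perfect combinations at arbitrarily small times, and the Gauss–Borel factorization fails there for some pair of compositions. The small-time assertion of [1] is therefore false. Theorem A replaces it with a global existence theorem and its converse.
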